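\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\Fn}{\mathsf{Fn}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\restr}{\upharpoonright}

\title{Higher Silver Forcing and Diagonal Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holy, Koelbing, Schlicht and Wohofsky that $\kappa$-Silver forcing satisfies Axiom $A^*$ if $\kappa$ is inaccessible or $\diamondsuit_\kappa$ holds. The fusion construction is replaced by the choice of a generic point and one diagonal intersection, and both cases are treated together.

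Under the same assumption, the argument also shows that meager sets are nowhere dense in the topology induced on $2^\kappa$ by any normal ideal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is an uncountable regular cardinal. We identify subsets of $\kappa$ with elements of $2^\kappa$, and write $x+y$ for the symmetric difference of $x$ and $y$. For a partial function $f$ from $\kappa$ to $2$, let $[f]=\{x\in 2^\kappa\mid f\subseteq x\}$, and let $C_f=\kappa\setminus\dom(f)$ be the set of its \emph{free} coordinates. Thus,
\begin{equation}\label{eq:cone}
\text{if $x\in[f]$, then}\qquad y\in[f]\iff x+y\subseteq C_f.
\end{equation}

\emph{$\kappa$-Silver forcing} $\PP$ is the set of those $f$ for which $C_f$ is club in $\kappa$, where $g\le f$ means $g\supseteq f$. It is viewed as a tree forcing by identifying $f$ with the tree of initial segments of elements of $[f]$, whose set of branches is $[f]$. The following property was introduced by Friedman, Khomskii and Kulikov \cite{fkk}.

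\begin{definition}\label{definition:axiom}
\emph{Axiom $A^*$} for $\PP$ asserts the existence of orderings $\le_\alpha$ of $\PP$, for $\alpha<\kappa$, such that $\le_0$ is $\le$ and the following hold.
\begin{enumerate}
\item[(a)] If $\alpha\le\beta$ and $g\le_\beta f$, then $g\le_\alpha f$.
\item[(b)] Whenever $\lambda\le\kappa$ and $f_\beta\le_\alpha f_\alpha$ for all $\alpha\le\beta<\lambda$, some $f\in\PP$ satisfies $f\le_\alpha f_\alpha$ for every $\alpha<\lambda$.
\item[(c)] Given $f\in\PP$, $\alpha<\kappa$ and a set $D\subseteq\PP$ that is dense below $f$, one can find $g\le_\alpha f$ and $E\subseteq D$ of size at most $\kappa$ such that $E$ is predense below $g$ and $[g]\subseteq\bigcup_{h\in E}[h]$.
\end{enumerate}
\end{definition}

The principle $\diamondsuit_\kappa$ provides sets $A_i\subseteq i$, for $i<\kappa$, such that every $z\subseteq\kappa$ satisfies $z\cap i=A_i$ for stationarily many $i$. Holy, Koelbing, Schlicht and Wohofsky call $\kappa$ \emph{simple} if it is strongly inaccessible or $\diamondsuit_\kappa$ holds. Our subject is the theorem announced in the abstract of their paper on ideal topologies.

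\begin{theorem}[{\cite[Theorem 6.4]{hksw}}]\label{theorem:main}
For every simple $\kappa$, Axiom $A^*$ holds for $\kappa$-Silver forcing.
\end{theorem}

\section{An overview}

Section \ref{section:axiom} contains a self-contained proof of Theorem \ref{theorem:main}. The content of the theorem is clause (c), and the earlier proofs that we know obtain it by fusion. The proof in \cite{hksw} builds a sequence of conditions together with a list of coordinates that are to stay free. At each successor stage, it fills in the listed coordinates according to the diamond sequence, extends into $D$ twice, and erases those coordinates again. The inaccessible case, which was known before (see \cite{fkk}), uses a different successor step that runs through all ways of filling them in. Fusion guided by a diamond sequence goes back to Baumgartner \cite{baumgartner} and Kanamori \cite{kanamori}; see \cite{ms} for its history and for recent results on iterations.

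We do not keep any coordinates free during a construction. Instead, we take a \emph{total} function $x\in[f]$ that is generic for at most $\kappa$-many translates of $D$. The required condition is then $x\restr(\kappa\setminus C)$, for a club $C$ given by a single formula. This removes the fusion sequence, the list of coordinates, the filling in and erasing, and the need for two constructions.

The individual ingredients are classical. Translating a small set into a comeager set by Baire category is the elementary phenomenon that the Galvin--Mycielski--Solovay theorem extends from countable sets to strong measure zero sets of reals. Merging conditions by a diagonal intersection is familiar from Prikry forcing. What we contribute is their combination in the proof below.

\medskip

In Section \ref{section:normal}, which is not needed for Theorem \ref{theorem:main}, we apply the same argument to ideal topologies. This gives a common generalization of \cite[Theorems 7.1 and 7.2]{hksw}, and answers the topological part of \cite[Question 6]{hksw}.

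\section{On Axiom $A^*$ for $\kappa$-Silver forcing}\label{section:axiom}

Simplicity will only be used through the following observation.\footnote{Allowing fewer than $\kappa$ guesses at each level is a known way of treating both cases at once. It appears in Shelah's principle $(\mathrm{Dl})_\kappa$ and in the principle $\diamondsuit^i_\kappa$ of Schlicht and Szir\'aki. The latter is used in \cite[Section 5]{cs} for a recursive construction of perfect sets.}

\begin{observation}\label{observation:guess}
If $\kappa$ is simple, then there are families $S_i\subseteq\mathcal P(i+1)$ of size less than $\kappa$, for $i<\kappa$, such that every $z\subseteq\kappa$ satisfies $z\cap(i+1)\in S_i$ for unboundedly many $i$.
\end{observation}
\begin{proof}
Take $S_i=\mathcal P(i+1)$ if $\kappa$ is inaccessible, and $S_i=\{A_i,A_i\cup\{i\}\}$ if the sets $A_i$ witness $\diamondsuit_\kappa$.
\end{proof}

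We also recall the Rasiowa--Sikorski lemma for $\PP$.

\begin{lemma}\label{lemma:generic}
Given at most $\kappa$-many sets $D_\xi\subseteq\PP$ that are dense below $f$, there is $x\in[f]$ that extends an element of each of them.
\end{lemma}
\begin{proof}
Unions of chains of fewer than $\kappa$ conditions are conditions, since the intersection of fewer than $\kappa$ clubs is club. So we may successively pick $f_\xi\in D_\xi$ extending $f\cup\bigcup_{\eta<\xi}f_\eta$. Let $x$ be any total extension of $f\cup\bigcup_\xi f_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We use the usual orderings: $g\le_\alpha f$ if $g\le f$ and $C_g$ contains the first $\alpha$ elements of $C_f$. Clause (a) is immediate. For (b), let $f=\bigcup_{\alpha<\lambda}f_\alpha$. The set $C_f=\bigcap_{\alpha<\lambda}C_{f_\alpha}$ is closed, and contains the first $\alpha$ elements of $C_{f_\alpha}$ for each $\alpha<\lambda$. This makes it unbounded if $\lambda=\kappa$, and otherwise it is an intersection of fewer than $\kappa$ clubs. So $f$ is as required.

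\medskip

For (c), let $f$, $\alpha$ and $D$ be given, and fix $\gamma<\kappa$ above the first $\alpha$ elements of $C_f$. Take families $S_i$ as in Observation \ref{observation:guess}, and discard their members that are not subsets of $C_f$. This does not affect the guessing of sets $z\subseteq C_f$. Let $S=\bigcup_{i<\kappa}S_i$, so that $|S|\le\kappa$.

For $s\in S$, flipping the values of conditions at all coordinates in $s$ is an automorphism of $\PP$. It fixes $f$, because $s\subseteq C_f$, so the image of $D$ is dense below $f$. Lemma \ref{lemma:generic}, applied to these images, gives $x\in[f]$ and conditions $h_s\in D$ with
\[
x+s\in[h_s]\quad\text{for all }s\in S.
\]
Let $E=\{h_s\mid s\in S\}$, and let $g=x\restr(\kappa\setminus C)$, where
\[
C=\{\delta\in C_f\mid \delta\in C_{h_s}\text{ whenever }\gamma\le i<\delta\text{ and }s\in S_i\}.
\]
As $|S_i|<\kappa$ for all $i$, this is the intersection of $C_f$ with a diagonal intersection of clubs, and hence it is club. Since $x\in[f]$ and $C\cap\gamma=C_f\cap\gamma$, we have $g\le_\alpha f$.

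Now let $y\in[g]$, so that $z:=x+y\subseteq C$. Pick $i\ge\gamma$ with $s:=z\cap(i+1)\in S_i$. Then
\[
(x+s)+y\;=\;z\setminus(i+1)\;\subseteq\;C\setminus(i+1)\;\subseteq\;C_{h_s},
\]
and so $y\in[h_s]$ by \eqref{eq:cone}. This shows that $[g]\subseteq\bigcup_{h\in E}[h]$.

Predensity follows: given $p\le g$, pick $y\in[p]$ and $h\in E$ with $y\in[h]$. Then $p\cup h$ is a function whose free coordinates form the club $C_p\cap C_h$, so it is a condition below both $p$ and $h$.
\end{proof}

\section{Normal ideals and meagerness}\label{section:normal}

Ideals on $\kappa$ are assumed to be proper, to be ${<}\kappa$-complete, and to contain the ideal $\bd_\kappa$ of bounded sets. An ideal is \emph{normal} if its dual filter is closed under diagonal intersections, as is the case for the nonstationary ideal $\NS_\kappa$.

Following \cite{hksw}, let $\Fn_\II$ be the set of partial functions from $\kappa$ to $2$ with domain in $\II$, ordered by reverse inclusion. The \emph{$\II$-cones} $[f]$, for $f\in\Fn_\II$, form a basis of the \emph{$\II$-topology} on $2^\kappa$. For $\bd_\kappa$ this is the \emph{bounded topology}, and for $\NS_\kappa$ it is the \emph{Edinburgh topology}. A set is \emph{$\II$-meager} if it is a union of $\kappa$-many sets that are nowhere dense in the $\II$-topology, and \emph{$\II$-comeager} if its complement is $\II$-meager. By ${<}\kappa$-completeness, the proof of Lemma \ref{lemma:generic} applies to $\Fn_\II$ as well.

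\begin{theorem}\label{theorem:normal}
Suppose that $\kappa$ is simple, that $\JJ\subseteq\II$ are ideals on $\kappa$, and that $\II$ is normal. If $X$ is $\JJ$-comeager and $f\in\Fn_\JJ$, then $X\cap[f]$ contains an $\II$-cone.
\end{theorem}
\begin{proof}
Write $2^\kappa\setminus X=\bigcup_{j<\kappa}N_j$, where each $N_j$ is $\JJ$-nowhere dense. The sets $D_j=\{h\in\Fn_\JJ\mid[h]\cap N_j=\emptyset\}$ are dense in $\Fn_\JJ$, and so are their images under flipping any fixed set of coordinates. With $S_i$ as in Observation \ref{observation:guess}, Lemma \ref{lemma:generic} for $\Fn_\JJ$ thus gives $x\in[f]$ and $h_{j,s}\in D_j$ such that $x+s\in[h_{j,s}]$ for all $j<\kappa$ and $s\in\bigcup_{i<\kappa}S_i$. Let
\[
C=\{\delta\in C_f\mid\delta\in C_{h_{j,s}}\text{ whenever }j\le i<\delta\text{ and }s\in S_i\}.
\]
Each $i$ contributes fewer than $\kappa$ pairs $(j,s)$, so $\kappa\setminus C\in\II$ by completeness and normality. Hence $g=x\restr(\kappa\setminus C)$ is an extension of $f$ in $\Fn_\II$.

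Given $y\in[g]$ and $j<\kappa$, pick $i\ge j$ with $s:=(x+y)\cap(i+1)\in S_i$. Then $(x+s)+y\subseteq C\setminus(i+1)\subseteq C_{h_{j,s}}$. So $y\in[h_{j,s}]$ by \eqref{eq:cone}, and therefore $y\notin N_j$. It follows that $[g]\subseteq X\cap[f]$.
\end{proof}

\begin{corollary}
Suppose that $\kappa$ is simple.
\begin{enumerate}
\item For every normal ideal $\II$ on $\kappa$, all $\II$-meager sets are $\II$-nowhere dense.
\item If a set is comeager in the bounded topology, then its Edinburgh interior is dense in the bounded topology.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{theorem:normal} with $\JJ=\II$ for the first item, and with $\JJ=\bd_\kappa$ and $\II=\NS_\kappa$ for the second.
\end{proof}

The second item is \cite[Theorem 7.2]{hksw}, and the case $\II=\NS_\kappa$ of the first is \cite[Theorem 7.1]{hksw}. For inaccessible $\kappa$, both go back to \cite{fkk}.

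In \cite[Question 6]{hksw}, it is asked whether there are ideals $\II\ne\NS_\kappa$ for which $\Fn_\II$ satisfies Axiom $A^*$, or for which $\II$-meager sets are $\II$-nowhere dense. For simple $\kappa$, the corollary provides ideals of the second kind, for instance $\{B\subseteq\kappa\mid B\cap A\in\NS_\kappa\}$ for any stationary and co-stationary $A$. Our argument does not supply orderings as in Definition \ref{definition:axiom} for a general normal ideal, so we leave the following open.

\begin{question}
If $\kappa$ is simple, does $\Fn_\II$ satisfy Axiom $A^*$ for every normal ideal $\II$ on $\kappa$?
\end{question}

\begin{thebibliography}{HKSW22}

\bibitem[Bau76]{baumgartner}
J.~E. Baumgartner.
Almost-disjoint sets, the dense set problem and the partition calculus.
\emph{Ann. Math. Logic} 9 (1976), 401--439.

\bibitem[CS26]{cs}
M.~Casarosa and P.~Schlicht.
Failure of the $G_0$-dichotomy for generalized Cantor spaces.
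Preprint, 2026, arXiv:2609.07450.

\bibitem[FKK16]{fkk}
S.~D. Friedman, Y.~Khomskii and V.~Kulikov.
Regularity properties on the generalized reals.
\emph{Ann. Pure Appl. Logic} 167 (2016), 408--430. arXiv:1408.5582.

\bibitem[HKSW22]{hksw}
P.~Holy, M.~Koelbing, P.~Schlicht and W.~Wohofsky.
Ideal topologies in higher descriptive set theory.
\emph{Ann. Pure Appl. Logic} 173 (2022), 103061. Numbering as in arXiv:2111.07339.

\bibitem[Kan80]{kanamori}
A.~Kanamori.
Perfect-set forcing for uncountable cardinals.
\emph{Ann. Math. Logic} 19 (1980), 97--114.

\bibitem[MS25]{ms}
H.~Mildenberger and S.~Shelah.
Forcing diamond and applications to iterability.
Preprint, 2025, arXiv:2504.08390.

\end{thebibliography}

\end{document}
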